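\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{t.main}}
\newtheorem*{thmB}{Theorem \ref{t.bound}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathcal{F}}
\newcommand{\cc}{\mathcal{C}}

\title[Rainbow independent sets in $H$-free graphs]{Rainbow independent sets in $H$-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aharoni, Briggs, Kim and Kim determined the graphs $H$ such that, for every $n$, a bounded number of independent $n$-sets in an $H$-free graph forces a rainbow independent $n$-set. They are the complete graphs $K_r$ and the graphs $K_r^-$ obtained from these by deleting an edge. We give a short proof of this theorem, based on a single exchange of vertices. It shows that $n^{r-1}$ sets suffice in a $K_r^-$-free graph.
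\end{abstract}

\section{Introduction}

This note is about assembling an independent set out of many given ones, taking at most one vertex from each.

\begin{definition}
Let $I_1,\dots,I_N$ be sets, with repetitions allowed. A set $M$ is {\em rainbow} for this family if there is an injection $\phi\colon M\to\{1,\dots,N\}$ such that $v\in I_{\phi(v)}$ for all $v\in M$.
\end{definition}

In particular, subsets of rainbow sets are rainbow.

We follow the notation of \cite{ABKK}. Graphs are finite and simple, and an {\em $n$-set} has exactly $n$ elements. A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$, and $\cf(H)$ is the class of all such graphs. For a class $\cc$, we write $f_\cc(n,n)$ for the least $N$ such that, in each graph of $\cc$, each family of $N$ independent $n$-sets has a rainbow independent $n$-set. If no such $N$ exists, then $f_\cc(n,n)=\infty$.

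Some restriction on the graphs is needed already for $n=2$.

\begin{example}\label{e.matching}
Delete a perfect matching from $K_{2t}$. The $t$ deleted pairs are the only independent $2$-sets. They are disjoint, so none of them is rainbow for the family that they form.
\end{example}

Our purpose is to give a simpler proof of the main theorem of Aharoni, Briggs, Kim and Kim \cite{ABKK}. In it, $K_r^-$ is the graph on $r$ vertices with exactly one non-edge.

\begin{thmA}
A graph $H$ satisfies $f_{\cf(H)}(n,n)<\infty$ for all $n\ge 1$ if and only if $H$ is complete, or complete except for one edge.
\end{thmA}

The only outside result that we need for it is Ramsey's theorem for graphs \cite{ES}: for all $s,n\ge1$ there is a least number $R(s,n)$ such that every graph on at least $R(s,n)$ vertices has a clique of size $s$ or an independent $n$-set. The proof comes with an explicit bound.

\begin{thmB}
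If $r\ge3$ and $n\ge1$, then
\[
f_{\cf(K_r^-)}(n,n)\le (n-1)^2\big(R(r-2,n)-1\big)+n .
\]
\end{thmB}

Section \ref{s.earlier} describes earlier work and the ideas borrowed from it. Section \ref{s.proof} contains the entire proof, and Section \ref{s.growth} compares the bound with what is known from below.

\section{Rainbow matchings and earlier arguments}\label{s.earlier}

The problem comes from line graphs, whose independent sets are matchings. A theorem of Drisko \cite{drisko}, as extended in \cite{AB}, says that $2n-1$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n$. In \cite{ABKK} the question was raised for other classes. Later work treats graphs of bounded degree \cite{KL}, powers of sparse graphs \cite{KKK} and cycles \cite{HM}.

The only earlier proof of Theorem \ref{t.main} that we know of is the original one. For finiteness it has three stages. The sunflower lemma reduces the problem to disjoint sets. Ramsey's theorem with $2^{n^2}$ colours then reduces it to ``repeating'' graphs, in which all pairs of sets are joined in the same pattern. Finally the repeating graphs are analysed. For $n\ge 3$ the resulting bound exceeds $2^{2^{n^2}}$. The converse is deduced from three constructions, together with the characterization of complete multipartite graphs by a forbidden induced subgraph.

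The proof below needs none of the three stages, and only one construction. It owes the following to earlier work.

\begin{itemize}
\item Inclusion-maximal rainbow sets are used in \cite[Theorems 3.18 and 4.1]{ABKK}. The closest precedent is \cite[Theorem 5.2]{ABKK}, on graphs of maximum degree $2$. There one takes a maximal rainbow set inducing a bipartite graph, and moves an unrepresented set into it.
\item The exchange step is the argument by which Koana, Komusiewicz and Sommer \cite[Section 1]{KKS} discard vertices of high degree, when seeking an independent set in a graph whose non-adjacent pairs have few common neighbours. A related algorithmic result for $K_r^-$-free graphs, with the same exponent $r-1$ as ours, is the kernel of Bonnet et al.\ \cite{BBCTW}.
\item The graphs $G_{t,n}$, and the argument that $G_{t,4}$ is $C_4$-free, are from \cite[Lemma 3.5 and Example 3.6]{ABKK}. We observe that these graphs alone give the whole converse.
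\end{itemize}

The new point is that a maximal $k$-colourable rainbow set $M$ supplies both things that the exchange needs. Unless $M$ already contains the desired set, all degrees into $M$ from the rest of an unrepresented set are large, and all common neighbourhoods of non-adjacent pairs in $M$ are small.

\section{Graphs with one forbidden induced subgraph}\label{s.proof}

\begin{theorem}[\cite{ABKK}, Theorem 3.4]\label{t.main}
A graph $H$ satisfies $f_{\cf(H)}(n,n)<\infty$ for all $n\ge 1$ if and only if $H$ is complete, or complete except for one edge.
\end{theorem}

We begin with necessity, for which two values of $n$ are enough.

\begin{example}\label{e.cycle}
For $t,n\ge2$, let $G_{t,n}$ be the graph on $\mathbb Z_{tn}$ in which distinct vertices are adjacent if their cyclic distance is less than $t$. The $n$ cyclic gaps of an independent $n$-set are all at least $t$ and add up to $tn$, so they all equal $t$. Hence the independent $n$-sets are exactly the $t$ residue classes modulo $t$. These are disjoint, so the family consisting of one copy of each has no rainbow independent $n$-set.
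\end{example}

\begin{lemma}\label{l.necessity}
If $f_{\cf(H)}(2,2)$ and $f_{\cf(H)}(4,4)$ are finite, then $H$ has at most one non-edge.
\end{lemma}

\begin{proof}
Take $t\ge 2$ larger than both values. By Example \ref{e.cycle}, $H$ is an induced subgraph of both $G_{t,2}$ and $G_{t,4}$. The former is the graph of Example \ref{e.matching}, so any two non-edges of $H$ are disjoint and induce a $C_4$. It is therefore enough to see that every $4$-cycle in $G_{t,4}$ has a chord.

Represent the four steps of such a cycle by integers $a_i$ with $0<|a_i|<t$. Their sum is divisible by $4t$ and smaller than $4t$ in absolute value, so it is $0$. Thus two consecutive steps $a_i,a_{i+1}$ have opposite signs. Then $|a_i+a_{i+1}|<t$, which gives a chord.
\end{proof}

Sufficiency rests on the next theorem.

\begin{theorem}\label{t.bound}
If $r\ge3$ and $n\ge1$, then
\[
f_{\cf(K_r^-)}(n,n)\le (n-1)^2\big(R(r-2,n)-1\big)+n .
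\]
\end{theorem}

\begin{proof}
Put $d=R(r-2,n)-1$ and $k=(n-1)d+1$, so that the asserted bound is $N=k(n-1)+1$. Let $I_1,\dots,I_N$ be independent $n$-sets in a $K_r^-$-free graph $G$. Among the rainbow sets that induce a $k$-colourable graph, let $M$ be inclusion-maximal. Any independent $n$-set inside $M$ is rainbow, so suppose for contradiction that there is none. This has two consequences.

\begin{enumerate}[(a)]
\item {\em Two distinct non-adjacent vertices of $G$ have at most $d$ common neighbours in $M$.} These common neighbours contain no independent $n$-set. Nor do they contain a clique of size $r-2$, since with the two vertices it would induce $K_r^-$.

\item {\em For some $j$, every vertex of $I_j\setminus M$ has at least $k$ neighbours in $M$.} Each of the $k$ colour classes of $M$ has at most $n-1$ vertices, so $|M|<N$, and the injection witnessing that $M$ is rainbow misses some index $j$. For $v\in I_j\setminus M$ the set $M\cup\{v\}$ is then rainbow. By maximality it is not $k$-colourable, so $v$ has a neighbour in every colour class.
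\end{enumerate}

Among the independent $n$-sets contained in $I_j\cup M$, of which $I_j$ is one, choose $J$ with $|J\setminus M|$ as small as possible. By assumption there is a vertex $v\in J\setminus M$. By (b) it has more than $(n-1)d$ neighbours in $M$, and by (a) each of the other $n-1$ vertices of $J$ is adjacent to at most $d$ of them. Hence some neighbour $w\in M$ of $v$ is adjacent to no other vertex of $J$. As $w$ is adjacent to $v$, it is not in $J$. So $(J\setminus\{v\})\cup\{w\}$ is an independent $n$-set in $I_j\cup M$ with fewer vertices outside $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Lemma \ref{l.necessity} gives the ``only if'' part. If $H$ is $K_r$ or $K_r^-$, then $H$ is an induced subgraph of $K_{r+2}^-$. Thus $\cf(H)\subseteq\cf(K_{r+2}^-)$, and Theorem \ref{t.bound} applies.
\end{proof}

\section{$K_r^-$-free graphs and Ramsey numbers}\label{s.growth}

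For $r=3$, Theorem \ref{t.bound} gives $n$, which is the exact value \cite[Observation 3.3]{ABKK}. For larger $r$, it was shown in \cite[Theorem 3.18]{ABKK} that
\begin{equation}\label{e.lower}
f_{\cf(K_r^-)}(n,n)\ge R(r-1,n).
\end{equation}
To see this, take a $K_{r-1}$-free graph with no independent $n$-set, and blow up each vertex into an independent $n$-set. The result is still $K_{r-1}$-free, hence $K_r^-$-free, and its parts have no rainbow independent $n$-set. This construction also shows that Theorem \ref{t.main} implies Ramsey's theorem for graphs, so our one outside ingredient is implicit in any proof.

Erd\H{o}s and Szekeres \cite{ES} proved that $R(s,n)\le\binom{n+s-2}{s-1}\le n^{s-1}$. Brada\v{c} \cite[Theorem 1.1]{Br} recently proved that for each $s\ge3$ there is $c_s>0$ with $R(s,n)\ge c_s n^{s-1}/(\log n)^{2s-4}$ for all $n\ge2$. Substituting the first bound in Theorem \ref{t.bound} and the second in \eqref{e.lower} gives:

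\begin{corollary}
If $r\ge4$ and $n\ge2$, then
\[
c_{r-1}\frac{n^{r-2}}{(\log n)^{2r-6}}\le f_{\cf(K_r^-)}(n,n)\le n^{r-1}.
\]
\end{corollary}

\begin{remark}
The forbidden subgraph enters the proof of Theorem \ref{t.bound} only through (a). So the same proof shows that $(n-1)^2d+n$ sets suffice in any graph in which every two non-adjacent vertices have at most $d$ common neighbours.
\end{remark}

The bounds in the corollary differ by a factor of $n^{1+o(1)}$, and we do not know which is closer to the truth.

\begin{prob}
Is $f_{\cf(K_r^-)}(n,n)=n^{r-2+o(1)}$ for every fixed $r\ge4$?
\end{prob}

\end{document}
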